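\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\dv}{\mathbf}
\newcommand{\E}{\mathrm{E}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Capacity Theorem for Cloud Radio Access Networks with Oblivious Relaying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a cloud radio access network whose relays do not know the users' codebooks and whose relay outputs are conditionally independent given the channel inputs. Estella Aguerri, Zaidi, Caire and Shamai determined its capacity region for any number of users and relays. We give a short and self-contained proof of their theorem. In the converse part, the relay messages themselves are the auxiliary random variables, and one chain of inequalities gives all the rate constraints. In the direct part, each relay names one of a list of random sets, and the central processor weighs each message by the likelihood of the named sets. Two first moments and one application of Jensen's inequality then give the region in its final form. No typical sequences, covering or packing lemmas, elimination of auxiliary rates, or earlier coding theorems are used. The same argument gives the known inner bound for general discrete memoryless channels.
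\end{abstract}

\section{Introduction}

In the uplink of a cloud radio access network (CRAN), several users reach a central processor (CP) through relays, each of which has a noiseless link of limited rate to the CP. A relay is called \textit{oblivious} if it must work without the users' codebooks. Sanderovich, Shamai, Steinberg and Kramer~\cite{SSSK} formalized this restriction by drawing the codebook at random and revealing it to the destination only. Simeone, Erkip and Shamai~\cite{SES} added a time-sharing sequence known to every terminal. For this model, Estella Aguerri, Zaidi, Caire and Shamai~\cite[Theorem 1]{EZCS}, \cite[Theorem 1]{EZCSlong} found the capacity region when the relay outputs are independent given the inputs.

The converse in~\cite{EZCS} follows the solution by Courtade and Weissman~\cite{CW} of the Chief Executive Officer (CEO) problem under logarithmic loss. It first bounds the equivocation of the channel inputs and then treats the user side and the relay side separately, in some thirty displayed steps. For the direct part, two routes are known. One invokes the noisy network coding theorem~\cite{NNC}. The other analyzes compress-and-forward~\cite{CEG} with Wyner--Ziv binning and joint decompression and decoding~\cite{SSSK,EZCSlong}. A version of the second route streamlined for the CRAN is given by Ganguly, Hong and Kim~\cite{GHK}. It uses joint typicality to derive a covering condition for each relay and a family of packing conditions for the CP, and then eliminates the auxiliary rates. A general alternative to typicality, based on Poisson processes, is developed in~\cite{LL}.

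In this work, we shorten both parts. For the converse, we split the information in the relay messages across a cut and apply a two-sided form of the chain rule, one side to each of the two resulting terms. Conditioning on the inputs at all other times, which makes this possible, is a device from the CEO literature, in particular from Wagner and Anantharam~\cite{WA} and from~\cite{CW}. Our contribution to this part is only the shorter arrangement. For the direct part, we replace the binned quantization codebook of each relay by independent random subsets of one explicit density. The relay and the CP then follow the same rule: choose with probability proportional to the likelihood of a set. Analyzing stochastic likelihood coders by symmetry and Jensen's inequality is the technique of Yassaee, Aref and Gohari~\cite{YAG}; see also the likelihood encoder of~\cite{SCP}. With random subsets, this technique needs only the probability that a given sequence lies in a given set, and every rate constraint appears as one term of a single expectation.

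Besides the basic properties of entropy, we use the inequalities of Fano and Jensen and the weak law of large numbers. Carath\'eodory's theorem is used once, to show that the single-letter region is closed, a point that~\cite{EZCS} leaves implicit.

\textit{Notation:} All alphabets are finite and logarithms are to base two. The users are indexed by $\mc L=\{1,\ldots,L\}$ and the relays by $\mc K=\{1,\ldots,K\}$. We always have $\mc T\subseteq\mc L$ and $\mc S\subseteq\mc K$, with complements $\mc T^c$ and $\mc S^c$ in these sets. We write $X_{\mc T}=(X_l)_{l\in\mc T}$, $R_{\mc T}=\sum_{l\in\mc T}R_l$ and $C_{\mc S}=\sum_{k\in\mc S}C_k$. A full index set is omitted, so that $X=X_{\mc L}$, $Y=Y_{\mc K}$, and so on. The letter $i$ always denotes time, and $Z_{\setminus i}$ is the sequence $Z^n$ with its $i$th entry removed.

\section{System Model}\label{sec:model}

The users and relays are connected by a discrete memoryless channel $p(y|x)$, and relay $k$ has a link of capacity $C_k\geq0$ to the CP. As in~\cite{EZCS}, a code of length $n$ and rates $R_1,\ldots,R_L\ge 0$ is specified by pmfs $p(q)$ and $p(x_l|q)$, relaying functions $\phi_k$ and a decoding function $g$. It operates as follows.
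\begin{enumerate}
\item \textit{Time-sharing sequence:} The sequence $Q^n$ is i.i.d.\ with pmf $p(q)$ and is available everywhere.
\item \textit{Codebooks:} The codebook $F_l$ of user $l$ consists of $\lceil2^{nR_l}\rceil$ codewords. Given $Q^n=q^n$, all codewords of all users are independent, and those of user $l$ have pmf $\prod_i p(x_{l,i}|q_i)$.
\item \textit{Encoding:} The messages $M_l$ are uniform, and are independent of each other and of $(F,Q^n)$. User $l$ transmits the $M_l$th codeword of $F_l$, denoted by $X_l^n$.
\item \textit{Relaying:} Relay $k$ sends $J_k=\phi_k(Y_k^n,Q^n)\in\{1,\ldots,N_k\}$, where $N_k=\lfloor2^{nC_k}\rfloor$. It has no access to $F$.
\item \textit{Decoding:} The CP declares $\hat M=g(F,J,Q^n)$.
\end{enumerate}

\begin{definition}
A rate tuple is achievable if some sequence of codes with these rates has $\Pr\{\hat M\neq M\}\to0$ as $n\to\infty$, where the probability includes the random choice of $F$ and $Q^n$. The capacity region is the closure of the set of achievable tuples.
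\end{definition}

\subsection{Class of Discrete Memoryless Channels}

The capacity theorem concerns the channels that factor as
\begin{equation}\label{eq:class}
p(y|x)=\prod_{k=1}^Kp(y_k|x).
\end{equation}

\subsection{Oblivious Relaying with Enabled Time-Sharing}

Given $Q^n$ and $M$, the transmitted codewords are independent draws from the product pmfs in item 2, whatever the value of $M$. Since the channel is memoryless, it follows that
\begin{equation}\label{eq:iid}
(Q_i,X_i,Y_i),\ i=1,\ldots,n,\quad\text{are i.i.d.\ with pmf}\quad p(q)\prod_{l=1}^Lp(x_l|q)\;p(y|x).
\end{equation}

\section{Main Results}

The auxiliary random variables $Q$ and $U_1,\ldots,U_K$ below have a joint pmf with $(X,Y)$ of the form
\begin{equation}\label{eq:pmf}
p(q)\prod_{l=1}^Lp(x_l|q)\;p(y|x)\prod_{k=1}^Kp(u_k|y_k,q).
\end{equation}
For such a pmf $p$, let
\begin{equation}\label{eq:B}
B_p(\mc T,\mc S)=\sum_{k\in\mc S}\big[C_k-I(Y_k;U_k|X,Q)\big]+I(X_{\mc T};U_{\mc S^c}|X_{\mc T^c},Q).
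\end{equation}

\begin{theorem}[\cite{EZCS,EZCSlong}]\label{th:main}
Let the channel satisfy~\eqref{eq:class}. A nonnegative tuple $(R_1,\ldots,R_L)$ lies in the capacity region if and only if there is a pmf $p$ of the form~\eqref{eq:pmf} such that
\begin{equation}\label{eq:region}
R_{\mc T}\leq B_p(\mc T,\mc S)\qquad\text{for all }\mc T\subseteq\mc L\text{ and }\mc S\subseteq\mc K.
\end{equation}
The region is unchanged if the inequalities with $\mc T=\emptyset$ are omitted.
\end{theorem}

\noindent\textbf{Proof:} Section~\ref{sec:converse} shows that every tuple in the capacity region satisfies~\eqref{eq:region}, including the inequalities with $\mc T=\emptyset$. Under~\eqref{eq:class}, the pairs $(Y_k,U_k)$ are independent given $(X,Q)$, so that
\[
I(Y_{\mc S};U_{\mc S}|X,U_{\mc S^c},Q)=\sum_{k\in\mc S}I(Y_k;U_k|X,Q).
\]
Hence Theorem~\ref{th:general} below, proved in Section~\ref{sec:direct}, shows that the inequalities with $\mc T\neq\emptyset$ are sufficient. \qed

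\begin{remark}
The statement in~\cite{EZCS} includes $\mc T=\emptyset$, and the statement in~\cite{EZCSlong} excludes it. Theorem~\ref{th:main} covers both. As in~\cite{EZCSlong}, boundary points are understood through the closure in the definition of the capacity region.
\end{remark}

\section{General Discrete Memoryless Model}

Our direct part does not use~\eqref{eq:class}. We therefore prove it in the following form, which is the inner bound of~\cite[Theorem 3]{EZCS}.

\begin{theorem}[\cite{EZCS,EZCSlong}]\label{th:general}
For any channel $p(y|x)$ and any pmf of the form~\eqref{eq:pmf}, the capacity region contains every nonnegative tuple that satisfies, for all $\mc T\neq\emptyset$ and all $\mc S$,
\begin{equation}\label{eq:general}
R_{\mc T}\leq\tilde B(\mc T,\mc S)\triangleq C_{\mc S}-I(Y_{\mc S};U_{\mc S}|X,U_{\mc S^c},Q)+I(X_{\mc T};U_{\mc S^c}|X_{\mc T^c},Q).
\end{equation}
\end{theorem}

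\section{Proof of Converse Part of Theorem~\ref{th:main}}\label{sec:converse}

We use the following standard consequence of the chain rule.

\begin{lemma}\label{lem:chain}
If $Z_1,\ldots,Z_n$ are independent given $V$, then for every random variable $G$,
\[
\sum_{i=1}^nI(Z_i;G|V)\;\leq\;I(Z^n;G|V)\;\leq\;\sum_{i=1}^nI(Z_i;G|Z_{\setminus i},V).
\]
\end{lemma}

\noindent\textbf{Proof:} The middle term equals $\sum_i[H(Z_i|V)-H(Z_i|G,Z^{i-1},V)]$. Deleting $Z^{i-1}$ from the conditioning gives the lower bound. Enlarging it to $Z_{\setminus i}$ gives the upper bound, because $H(Z_i|V)=H(Z_i|Z_{\setminus i},V)$. \qed

\medskip
Take a sequence of codes with vanishing error probability, and let $\bar Q_i=(Q^n,X_{\setminus i})$. For all $\mc T$ and $\mc S$, empty or not, and with $\epsilon_n\to0$,
\begin{align}
n(R_{\mc T}-\epsilon_n)
&\leq I(M_{\mc T};J|M_{\mc T^c},F,Q^n)\label{eq:c1}\\
&\leq H(J|X^n_{\mc T^c},Q^n)-H(J|X^n,Q^n)\label{eq:c2}\\
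&\leq\sum_{k\in\mc S}\big[nC_k-H(J_k|X^n,Q^n)\big]+I(X^n_{\mc T};J_{\mc S^c}|X^n_{\mc T^c},Q^n)\label{eq:c3}\\
&\leq\sum_{i=1}^n\Big(\sum_{k\in\mc S}\big[C_k-I(Y_{k,i};J_k|X_i,\bar Q_i)\big]+I(X_{\mc T,i};J_{\mc S^c}|X_{\mc T^c,i},\bar Q_i)\Big),\label{eq:c4}
\end{align}
where the steps are justified as follows.
\begin{itemize}
\item \eqref{eq:c1} is Fano's inequality.
\item \eqref{eq:c2} holds since $X^n_{\mc T^c}$ is a function of $(M_{\mc T^c},F)$, and $J$ depends on $(M,F,Q^n)$ only through $(X^n,Q^n)$.
\item \eqref{eq:c3} holds since $H(J|X^n_{\mc T^c},Q^n)\leq nC_{\mc S}+H(J_{\mc S^c}|X^n_{\mc T^c},Q^n)$, and since by~\eqref{eq:class} the $J_k$ are independent given $(X^n,Q^n)$.
\item \eqref{eq:c4} uses $H(J_k|X^n,Q^n)=I(Y_k^n;J_k|X^n,Q^n)$ and both sides of Lemma~\ref{lem:chain}. The lower bound is applied with $Z_i=Y_{k,i}$ and $V=(X^n,Q^n)$, and the upper bound with $Z_i=X_{\mc T,i}$ and $V=(X^n_{\mc T^c},Q^n)$. In both cases the required independence follows from~\eqref{eq:iid}.
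\end{itemize}

Now fix $i$ and condition on $\bar Q_i$. By~\eqref{eq:iid} and~\eqref{eq:class}, the inputs $X_{l,i}$ are independent, $Y_i$ is the channel output for $X_i$, and the $K$ sequences $Y_{k,\setminus i}$ are independent of each other and of $(X_i,Y_i)$. The index $J_k$ is a function of $Y_{k,i}$, $Y_{k,\setminus i}$ and $\bar Q_i$. Thus $Y_{k,\setminus i}$ acts as the private noise of a channel from $Y_{k,i}$ to $J_k$, and $(\bar Q_i,X_i,Y_i,J)$ has a pmf of the form~\eqref{eq:pmf}.

Let $\tau$ be uniform on $\{1,\ldots,n\}$ and independent of everything else, and set
\[
Q=(\tau,\bar Q_\tau),\qquad X=X_\tau,\qquad Y=Y_\tau,\qquad U_k=J_k.
\]
Their pmf $p_n$ is again of the form~\eqref{eq:pmf} and does not depend on $(\mc T,\mc S)$. Inequality~\eqref{eq:c4} reads $R_{\mc T}\leq B_{p_n}(\mc T,\mc S)+\epsilon_n$. Hence every tuple in the capacity region satisfies~\eqref{eq:region} up to an arbitrarily small slack. The slack is removed by the next lemma, which is the usual cardinality argument~\cite[Appendix C]{EK}. \qed

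\begin{lemma}\label{lem:compact}
As $p$ ranges over the pmfs~\eqref{eq:pmf}, the vectors $(B_p(\mc T,\mc S))_{\mc T,\mc S}\in\mathbb R^d$, $d=2^{K+L}$, form a compact set.
\end{lemma}

\noindent\textbf{Proof:} By Carath\'eodory's theorem, a convex combination of points of $\mathbb R^r$ is a convex combination of at most $r+1$ of them. Fix $k$ and condition on $Q=q$. Choosing $p(u_k|y_k)$ amounts to writing the pmf of $Y_k$ as a mixture of posteriors $p(y_k|u_k)$. This choice enters~\eqref{eq:B} only through $H(Y_k|X,U_k)$ if $k\in\mc S$, and only through $H(X_{\mc T}|X_{\mc T^c},U_{\mc S^c})$ if $k\notin\mc S$. Each of these is the average over $u_k$ of a function of the posterior. So a mixture of at most $|\mc Y_k|+d$ of the posteriors preserves the pmf of $Y_k$ and all $d$ values. Make this replacement for every $q$ and $k$ in turn. Since~\eqref{eq:B} is an average over $q$, we may then reduce $Q$ to $d+1$ values. On these fixed alphabets the pmfs~\eqref{eq:pmf} form a compact set, on which $B_p$ is continuous. \qed

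\section{Proof of Theorem~\ref{th:general} and Direct Part of Theorem~\ref{th:main}}\label{sec:direct}

Fix a pmf~\eqref{eq:pmf} and rates that satisfy~\eqref{eq:general}. Since the capacity region is closed, we may lower every positive rate slightly. There is then a $\delta\in(0,1)$ such that
\begin{equation}\label{eq:slack}
R_{\mc T}+K\delta<\tilde B(\mc T,\mc S)
\end{equation}
for all $\mc S$ and all nonempty sets $\mc T$ of users with positive rates. Appending an independent fair bit to each $U_k$ does not change~\eqref{eq:general}. We may therefore assume that $h_k\triangleq H(U_k|Y_k,Q)\geq1$, so that
\[
\pi_k\triangleq2^{-n(C_k+h_k-\delta)}<1.
\]

In this section, boldface letters are sequences of length $n$. The symbol $P(\cdot|\cdot)$ denotes conditional probability under the $n$-fold product of~\eqref{eq:pmf}. It is always conditioned also on the time-sharing sequence $\dv Q$, which we suppress. The tuple of codewords for the messages $m=(m_1,\ldots,m_L)$ is $\dv X(m)$.

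\subsection{Coding Scheme}

The users draw their codebooks as in Section~\ref{sec:model}, with the $p(q)$ and $p(x_l|q)$ of~\eqref{eq:pmf}. For each relay $k$, draw sets $\mc A_k(1),\ldots,\mc A_k(N_k)\subseteq\mc U_k^n$ by putting each sequence in each set with probability $\pi_k$, independently of everything else. These sets are known to the relay and to the CP.
\begin{enumerate}
\item Relay $k$ sends the index $j$ with probability $P(\mc A_k(j)|\dv Y_k)/W_k$, where $W_k=\sum_{j'}P(\mc A_k(j')|\dv Y_k)$.
\item On receiving $(j_1,\ldots,j_K)$, the CP declares $m$ with probability proportional to $P(\mc A_1(j_1)\times\cdots\times\mc A_K(j_K)\,|\,\dv X(m))$.
\end{enumerate}
If all weights vanish, the choice is arbitrary, and we read $0/0$ as $0$ below.

Let $P_c$ be the probability of correct decoding, averaged over all randomness. It suffices to show that $P_c\to1$. Indeed, the random choices in the two rules can be made with independent uniform seeds. The sets and seeds are independent of $(\dv Q,F,M,\dv Y)$, so some realization of them has success probability at least $P_c$. Fixing it leaves the users' codebooks random and gives deterministic functions $\phi_k$ and $g$ as required in Section~\ref{sec:model}.

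\subsection{Probability of Correct Decoding}

By symmetry, we may assume that the messages are $\dv 1=(1,\ldots,1)$, and we write $\dv X=\dv X(\dv 1)$. Also by symmetry, all $\prod_kN_k$ tuples of relay indices contribute equally to $P_c$, so it is enough to consider $j_1=\cdots=j_K=1$. Let
\[
\mc A=\mc A_1(1)\times\cdots\times\mc A_K(1),\qquad s(m)=P(\mc A|\dv X(m)),\qquad D=\sum_{m\neq\dv 1}s(m).
\]
For the analysis only, draw each $\dv U_k$ from $P(\cdot|\dv Y_k)$, with fresh independent randomness. Then $(\dv Q,\dv X,\dv Y,\dv U)$ is i.i.d.\ with pmf~\eqref{eq:pmf}. Let $\mc E$ be the event $\{\dv U\in\mc A\}$. We have
\begin{align}
P_c&\geq\E\bigg[\prod_k\frac{N_k\,P(\mc A_k(1)|\dv Y_k)}{W_k}\cdot\frac{s(\dv 1)}{s(\dv 1)+D}\bigg]\label{eq:d1}\\
&=\E\bigg[\prod_k\frac{N_k\pi_k}{W_k}\cdot\frac{s(\dv 1)}{s(\dv 1)+D}\;\bigg|\;\mc E\bigg]\label{eq:d2}\\
&\geq\E\bigg[\prod_k\frac{N_k\pi_k}{W_k}\cdot\frac{1}{1+D/P(\dv U|\dv X)}\;\bigg|\;\mc E\bigg],\label{eq:d3}
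\end{align}
where~\eqref{eq:d1} follows from the two rules and the symmetry; \eqref{eq:d2} holds since $\prod_kP(\mc A_k(1)|\dv Y_k)$ is the probability of $\mc E$ given $(\dv Q,F,\dv Y)$ and the sets, while $\Pr(\mc E)=\prod_k\pi_k$; and~\eqref{eq:d3} holds since $s(\dv 1)\geq P(\dv U|\dv X)$ on $\mc E$. Almost surely on $\mc E$, we have $P(\dv U|\dv X)>0$ and $W_k\geq P(\dv U_k|\dv Y_k)>0$.

The event $\mc E$ has probability $\prod_k\pi_k$ for every value of $(\dv Q,F,\dv Y,\dv U)$. Conditioning on $\mc E$ therefore leaves the law of these variables unchanged. Its only effect is to put $\dv U_k$ in $\mc A_k(1)$ for each $k$; all other memberships remain independent, with probabilities $\pi_k$. Let $\bar\E$ denote expectation given $\mc E$ and $(\dv Q,\dv X,\dv Y,\dv U)$. Then
\begin{equation}\label{eq:m1}
\bar\E[W_k]\leq N_k\pi_k+P(\dv U_k|\dv Y_k).
\end{equation}

Next, let $m$ differ from $\dv 1$ exactly in the coordinates $\mc T\neq\emptyset$. Then $\dv X_{\mc T^c}(m)=\dv X_{\mc T^c}$, while $\dv X_{\mc T}(m)$ consists of fresh codewords, independent of the sets. Since the users' inputs are independent given $\dv Q$, averaging $P(\dv u|\dv X(m))$ over these codewords gives $P(\dv u|\dv X_{\mc T^c})$. A tuple $\dv u$ that differs from $\dv U$ exactly in the coordinates $\mc S$ lies in $\mc A$ with probability $\pi_{\mc S}\triangleq\prod_{k\in\mc S}\pi_k$. Grouping the tuples $\dv u$ according to $\mc S$, we obtain
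\begin{equation}\label{eq:m2}
\bar\E[s(m)]=\sum_{\dv u}P(\dv u|\dv X_{\mc T^c})\,\bar\E\big[1_{\{\dv u\in\mc A\}}\big]\leq\sum_{\mc S\subseteq\mc K}\pi_{\mc S}\,P(\dv U_{\mc S^c}|\dv X_{\mc T^c}),
\end{equation}
with $P(\dv U_\emptyset|\cdot)=1$. There are at most $2^{nR_{\mc T}}$ such messages $m$, and there are none if $\mc T$ contains a user of rate zero.

The function $1/(w_0w_1\cdots w_K)=\exp(-\sum_{k=0}^K\ln w_k)$ is convex on the positive orthant. Applying Jensen's inequality to~\eqref{eq:d3} under $\bar\E$, and inserting~\eqref{eq:m1} and~\eqref{eq:m2}, yields
\begin{equation}\label{eq:oneshot}
P_c\geq\E\bigg[\prod_k\frac{1}{1+\alpha_k}\cdot\frac{1}{1+\sum_{\mc T,\mc S}\beta_{\mc T,\mc S}}\bigg],
\end{equation}
where the sum is over the pairs $(\mc T,\mc S)$ in~\eqref{eq:slack}, and
\[
\alpha_k=\frac{P(\dv U_k|\dv Y_k)}{N_k\pi_k},\qquad
\beta_{\mc T,\mc S}=2^{nR_{\mc T}}\,\pi_{\mc S}\,\frac{P(\dv U_{\mc S^c}|\dv X_{\mc T^c})}{P(\dv U|\dv X)}.
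\]

The expectation in~\eqref{eq:oneshot} involves only the i.i.d.\ sequence $(\dv Q,\dv X,\dv Y,\dv U)$. By the weak law of large numbers, $\frac1n\log\alpha_k\to-\delta$ in probability, and
\begin{align}
\frac1n\log\beta_{\mc T,\mc S}&\to R_{\mc T}-\sum_{k\in\mc S}(C_k+h_k-\delta)-H(U_{\mc S^c}|X_{\mc T^c},Q)+H(U|X,Q)\nonumber\\
&=R_{\mc T}+|\mc S|\delta-\tilde B(\mc T,\mc S),\label{eq:exponent}
\end{align}
where~\eqref{eq:exponent} follows from $H(U|X,Q)=H(U_{\mc S^c}|X,Q)+H(U_{\mc S}|X,U_{\mc S^c},Q)$ and from $\sum_{k\in\mc S}h_k=H(U_{\mc S}|Y_{\mc S},X,U_{\mc S^c},Q)$, the latter by~\eqref{eq:pmf}. The limit~\eqref{eq:exponent} is negative by~\eqref{eq:slack}. Thus every $\alpha_k$ and every $\beta_{\mc T,\mc S}$ tends to zero in probability, and~\eqref{eq:oneshot} gives $P_c\to1$ by bounded convergence. \qed

\section{Concluding Remarks}

In this paper, we proved the capacity theorem for the CRAN with oblivious relays from first principles. The converse is the chain~\eqref{eq:c1}--\eqref{eq:c4}, and the direct part is the bound~\eqref{eq:oneshot}. The latter also explains the shape of the region: $\mc T$ is the set of users whose messages are wrong, and $\mc S$ is the set of relays whose named sets support the wrong messages by accident. The CP never has to recover the sequences $\dv U_k$, which is why no constraint with $\mc T=\emptyset$ arises. The conditional independence~\eqref{eq:class} is needed for the converse but not for the coding scheme, and we make no claim about the capacity region without it.

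\end{document}
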